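\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Ka}{K_{\rm all}}

\begin{document}

\title{The optimal quark polarimeter for transversity\\
and its scale dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
Extractions of transversity from final-state asymmetries use fragmentation
as a quark polarimeter. We determine how good such a polarimeter can be at a
large scale $Q$, in the leading-logarithmic spin-correlated parton cascade.
An explicit weight, built from the linear polarization of the radiated
gluons, is statistically better than every inclusive Collins, di-hadron or
energy-weighted asymmetry. Its figure of merit falls as
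$\alpha_s(Q)^{2\gamma_*C_F/\beta_0}$, with a new universal exponent,
$0.614<\gamma_*<0.678$ for five flavours. No observable built on transverse
analysers can improve on it by more than a constant factor. If helicity
analysers are also allowed, every observable still loses its sensitivity as
a power of $\alpha_s(Q)$.
\end{abstract}

\maketitle

\subsection{Transversity and quark polarimetry}

The transversity distribution $h_1$ is measured through the transverse
polarization $S\propto h_1^q/q$ of a scattered quark. Its first
extractions~\cite{Anselmino}, reviewed in Ref.~\cite{DAlesio}, analysed this
polarization with the Collins effect~\cite{Collins93} and left the scale
dependence of the analyser as an open issue. Current
analyses~\cite{Kang16,JAM,Dong} include QCD evolution and also use hadron
pairs~\cite{CHL,JJT}. The latest proposals are energy
correlators~\cite{Gao,KMPZ} and charge flow~\cite{Li}.

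Gluon radiation degrades all these analysers. The unweighted Collins
asymmetry is Sudakov suppressed~\cite{Boer}, and collinear observables
evolve with the transversity kernel~\cite{Artru}. The corresponding loss of
spin coherence has recently been described as a quantum
channel~\cite{Aoude,Gu}. In these studies the radiation is summed over.
Ref.~\cite{Lee} proposed to enlarge spin asymmetries by machine learning on
the whole jet. To our knowledge, it is not known how much information on $S$
the whole jet contains, or how this amount depends on $Q$.

We answer this question at leading-logarithmic (LL) accuracy, in the cascade
specified in the next section. For an observable $O$ the figure of merit is
\be
F[O]=\frac{(\partial_S\av{O})^2}{{\rm Var}\,O}\bigg|_{S=0}\,,
\ee
so that $n$ events measure a small $S$ with error $(nF)^{-1/2}$. Let $F_0>0$
be the largest figure of merit at the hadronization scale $Q_0$, and put
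\be
t=\int_{Q_0^2}^{Q^2}\frac{d\mu^2}{\mu^2}\frac{\alpha_s}{2\pi}
=\frac{2}{\beta_0}\ln\frac{\alpha_s(Q_0)}{\alpha_s(Q)}\,,\qquad
\beta_0=11-\frac23 n_f\,.
\ee
For $C_A=3$, $C_F=4/3$ and $n_f=3,4,5$ we prove the following.

$i$) Every observable that is a sum of separate contributions from the
hadronizing partons has
\be\label{res1}
F\le F_0\,e^{-\gamma_0C_Ft}\,,\qquad
\gamma_0=\frac\pi2+\ln2-\frac32\simeq0.7639\,.
\ee
This covers single-hadron asymmetries with arbitrary weights, one-point
energy and charge flow, and hadron pairs of mass below $Q_0$.

$ii$) There is a weight, depending only on the parton momenta, for which
$F=F_0K(t)$ with
\be\label{res2}
K(t)>e^{-\gamma_0C_Ft}\quad(t>0)\,,\qquad
c\,e^{-\gamma_*C_Ft}\le K(t)\le e^{-\gamma_*C_Ft}\,.
\ee
The exponent $\gamma_*<\gamma_0$ depends only on $n_f$ and is bounded in
Table~\ref{tab}.

$iii$) If the recorded hadronic variables do not analyse parton helicities,
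then {\em every} observable has $F\le C\,F_0\,e^{-\gamma_*C_Ft}$. In this
class $\gamma_*$ is therefore the optimal exponent.

$iv$) Without that restriction, every observable has
$F\le C\,e^{-\gamma'C_Ft}$, with $\gamma'>0$ bounded in Table~\ref{tab}.

The positive constants $c$ and $C$ do not depend on $t$. In $iii$) and $iv$)
we assume that hadronization is not a perfect quark polarimeter.

\subsection{The spin-correlated cascade}

Massless partons branch at strongly ordered angles, with the spin
correlations of Collins and Knowles~\cite{Collins88,Knowles,Karlberg}.
Denote the momentum fractions by $z$ and $\bar z=1-z$, and put $s=z\bar z$,
$p=z^2$, $\bar p=\bar z^2$. With azimuths measured from the branching plane,
the helicity amplitudes $V$ and their weights $w$ are
\be\label{V}
\begin{array}{lll}
q\to qg: & V|\pm\rangle=|\pm\pm\rangle+z\,|\pm\mp\rangle\,,
 & w=C_F/\bar z\,,\\
g\to gg: & V|\pm\rangle=|\pm\pm\rangle+p\,|\pm\mp\rangle
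 +\bar p\,|\mp\pm\rangle\,, & w=C_A/(2s)\,,\\
g\to q\bar q: & V|\pm\rangle=z\,|\pm\mp\rangle-\bar z\,|\mp\pm\rangle\,,
 & w=1/2\ \mbox{per flavour}\,.
\end{array}
\ee
The Altarelli-Parisi rates are $wN_0\,dz\,dt$, where $N_0=V^\dagger V$ equals
$1+z^2$, $2(1-s)^2$ and $1-2s$, respectively.

After the time $t$ each terminal parton hadronizes independently into an
outcome $\eta$, described relative to its own energy and direction. The law
of $\eta$ may depend on flavour and spin in any way that respects rotations
about that direction.

A {\em record} is the part of the cascade and of the outcomes that an
analysis retains. For a parton with spin density matrix $\rho$, the
probability of a record is its unpolarized probability times
${\rm Tr}(\rho E)$, where
\be
E=\begin{pmatrix}1+l&a\\ a^*&1-l\end{pmatrix}\ge0
\ee
is the decay matrix. From now on $\av{\cdot}$ is the unpolarized average, so
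$\av{E}=1$. Discarding part of a record replaces $E$ by its conditional mean.

The entry $l$ analyses helicity. For a quark, $a$ analyses transverse spin;
for the Collins effect $|a|=|\Delta^N\!D_{h/q^\uparrow}|/2D_{h/q}$. For a
gluon we write $\xi$ in place of $a$, and it analyses linear polarization.
Measuring azimuths from a plane at angle $\phi$ multiplies $a$ by $e^{i\phi}$
and $\xi$ by $e^{2i\phi}$, so their phases are uniformly distributed. The
assumption made in $iii$) and $iv$) is
\be
\av{|a(\eta)|^2}\le\theta<1
\ee
for all terminal quarks and antiquarks. The restriction in $iii$) is
$l(\eta)=0$ for all terminal partons. Parity enforces it when $\eta$ consists
of one azimuth and parity-even scalars, as for a selected pion or pion pair.

Take the spin of the initial quark along the $x$ axis. Then
${\rm Tr}(\rho E)=1+S\,\re a$, and the Cauchy-Schwarz inequality gives
\be\label{CR}
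F[O]\le\tfrac12\av{|a|^2}\,,
\ee
with equality for $O=\re a$. This is the Cram\'er-Rao bound and the usual
optimal observable~\cite{Atwood,Davier}. In particular
$F_0=\frac12\av{|a(\eta)|^2}$.

We call {\em primary} the fermion line that starts at the initial quark. The
cascade is flavour blind, so a mixture of initial flavours with polarizations
proportional to $h_1^q/q$ only changes the terminal matrix of this line. Our
results therefore hold for any flavour combination of transversities.

At a branching the matrices of the daughters combine as
\be
V^\dagger(E_1\otimes E_2)V=\begin{pmatrix}N+Z&X\\ X^*&N-Z\end{pmatrix},
\qquad G\equiv N^2-|X|^2\ge Z^2\,.
\ee
The parent has off-diagonal entry $X/N$. The joint law of the two daughter
records is $N/N_0$ times the product of their unpolarized laws. Denoting the
average over this product by $\avv{\cdot}$, we get for any function $f$
\be\label{master}
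\frac{d}{dt}\av{f(|a|)}=\sum\int_0^1dz\;w\,
\Big[\avv{Nf(|X|/N)}-N_0\av{f(|a|)}\Big]\,,
\ee
and likewise for $\xi$. The sum runs over the branchings of the parent.

To define the soft limit, we leave unrecorded every gluon that takes a
fraction below $\delta$ of its parent, together with its descendants. By
Eq.~(\ref{V}), summing over these gluons only damps the traceless part of
$E$, at a rate $O(\delta^2)$. The records grow as $\delta$ decreases, so $E$
is a bounded martingale and converges for $\delta\to0$. The inequalities
below are derived at $\delta>0$, where the recorded cascade is finite. They
have bounded $z$ integrands and are used after integration over $t$, so they
survive the limit. We write them directly at $\delta=0$.

\subsection{Spin information on the quark line}

\subsubsection{The branching $q\to qg$ and the optimal weight}

From Eq.~(\ref{V}) we find
\be\label{qg}
X=a\,(2z+\xi+z^2\xi^*)\,,\quad
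N\pm Z=(1\pm l_q)\big[1+z^2+2z\,\re\xi\pm(1-z^2)\,l_g\big]\,.
\ee
Suppose that the emitted gluons have $l_g=0$, and let $\eta$ be the outcome
at the end of the primary line. Then $\eta$ is independent of the rest of the
record in the unpolarized ensemble, and the initial quark has
\be\label{M}
a=a(\eta)\,M\,,\qquad M=\prod_i m_i\,,\qquad
m_i=\frac{2z_i+\xi_i+z_i^2\xi_i^*}{1+z_i^2+2z_i\,\re\xi_i}\,.
\ee
The product runs over the primary branchings, and each $\xi_i$ is referred to
its own emission plane. Each factor satisfies
\be\label{loss}
1-|m|^2=\frac{(1-z^2)^2\,(1-|\xi|^2)}{(1+z^2+2z\,\re\xi)^2}\,.
\ee
An emission thus destroys no information if the linear polarization of the
gluon is fully analysed, $|\xi|=1$. This is an instance of quantum
erasure~\cite{Scully,Gregoratti}.

Insert Eq.~(\ref{loss}) in Eq.~(\ref{master}) and average over the phase of
$\xi$. The best figure of merit for the record is then exactly
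$F_0\av{|M|^2}$, where
\begin{gather}
\av{|M|^2}=\exp\Big[-C_F\int_0^tdt'\,\av{\gamma(|\xi|^2)}_{t'}\Big]\,,
\label{K}\\
\gamma(u)=\int_0^1dz\,\frac{(1-u)\,r(z)}{\sqrt{1-\tau^2u}}\,,\qquad
r=\frac{(1-z)(1+z)^2}{1+z^2}\,,\qquad \tau=\frac{2z}{1+z^2}\,.\notag
\end{gather}
The average in the exponent refers to a gluon evolved for a time $t'$.

Elementary integration gives $\int_0^1 r\,dz=\gamma_0$ and
$\gamma_1\equiv\int_0^1r\tau^2dz=\frac52-\frac\pi4-2\ln2\simeq0.3283$.
Convexity in $\tau^2$ gives
$1\le(1-\tau^2u)^{-1/2}\le1-\tau^2+\tau^2(1-u)^{-1/2}$. With
$R\equiv\av{|\xi|^2}$ and Jensen's inequality we obtain
\be\label{gR}
\gamma_0(1-R)\le\av{\gamma(|\xi|^2)}\le
(\gamma_0-\gamma_1)(1-R)+\gamma_1\sqrt{1-R}\,.
\ee

We apply Eq.~(\ref{K}) to two records. The {\em tree record} contains all
branchings, with lines labelled only as fermions or gluons, and the primary
outcome $\eta$. It defines $K(t)=\av{|M|^2}$. The {\em complete record} also
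contains all flavours and all other outcomes. When $l(\eta)=0$ it defines
$\Ka(t)$ in the same way. In both cases $l_g=0$, by Eqs.~(\ref{qg}),
(\ref{qq}) and~(\ref{gg}).

The observable in $ii$) is $O=\re[a(\eta)M]$ for the tree record. To compute
$M$, assign $\xi=0$ to each terminal gluon and $\xi=-2s/(1-2s)$ to each gluon
that splits into $q\bar q$. Then work backwards with $\xi=X/N$ from
Eq.~(\ref{gg}).

No flavour tag is needed in the LL cascade. The number of soft gluons emitted
by a line in a time $\Delta t$ is Poissonian, with mean
$2C_{F,A}\,\Delta t\,\ln(1/\delta)+O(1)$. For $\delta\to0$ it identifies the
line as a fermion or a gluon with probability one; this is the counting
discriminant of Ref.~\cite{Frye}.

One can also use $M$ without knowing $a(\eta)$. Let $b(\eta)$ be any analyser
that rotates like $a(\eta)$. Multiplying it by $M$ multiplies both the signal
and the variance by $K(t)$. Hence $\re[b(\eta)M]$ retains the fraction $K(t)$
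of the figure of merit that $\re b$ has at $Q_0$.

\subsubsection{Collins, di-hadron and energy-weighted asymmetries}

Let $O=\sum_j o(\eta_j,k_j)$, where $k_j$ are the momenta of the terminal
partons. Helicity analysers are allowed here. Write $O=O_1+O_2$, where $O_1$
is the primary term.

The term $O_1$ depends only on $\eta$ and on the primary branchings. For this
reduced record all $\xi_i$ vanish. Its optimal observable is
$\sigma=\re[a(\eta)\prod_i\tau(z_i)]$, and Eq.~(\ref{K}) gives
$\av{\sigma^2}=F_0e^{-\gamma_0C_Ft}$.

Now rotate the primary outcome alone by $\pi$. By Eq.~(\ref{qg}) this
preserves the unpolarized law and reverses both $\re a$ and $\sigma$, while
$O_2$ is unchanged. Therefore
\be
\partial_S\av{O}=\av{O_1\,\re a}=\av{O_1\sigma}=\av{O\sigma}\,.
\ee
Since $\av{\sigma}=0$, the Cauchy-Schwarz inequality proves $i$).

The usual weights lose information faster. Take $o=x^n\,\re b(\eta)$, where
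$x$ is the energy fraction of the terminal parton. The same rotation shows
that ${\rm Var}\,O\ge\av{O_1^2}\propto\av{\prod z_i^{2n}}$, while the signal
is proportional to $\av{\prod z_i^n\tau(z_i)}$. The primary branchings form a
Poisson process, so $\gamma_0$ in Eq.~(\ref{res1}) can be replaced by
\be\label{pow}
\int_0^1dz\,\frac{(1+z^2)(1+z^{2n})-4z^{n+1}}{1-z}
=1,\ \frac{11}{12},\ \frac{13}{10}\qquad(n=0,1,2)\,.
\ee
The case $n=2$ is the weight of the near-side energy-energy
correlator~\cite{KMPZ}.

\subsection{Gluon jets as polarimeters}

It remains to control $\xi$. In this section all $l$ vanish. We display them
in the branching formulae for later use. Eq.~(\ref{master}) reads
\be\label{Rdot}
\dot R=\sum\int dz\,w\,\big[\avv{|X|^2/N}-N_0R\big]
=\sum\int dz\,w\,\big[N_0(1-R)-\avv{G/N}\big]\,.
\ee

\subsubsection{The branching $g\to q\bar q$}

With $\omega=a_1a_2^*$ we have
\be\label{qq}
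\begin{aligned}
N&=(1-2s)(1-l_1l_2)-2s\,\re\omega\,,\qquad Z=(2z-1)(l_1-l_2)\,,\\
X&=p\,\omega+\bar p\,\omega^*-2s(1-l_1l_2)\,.
\end{aligned}
\ee
At $l_i=0$ this gives $G=(1-4s)(1-|\omega|^2)$. The Cauchy-Schwarz inequality
gives $\avv{|X|^2/N}\ge4s^2/N_0$, that is $\avv{G/N}\le(1-4s)/N_0$. In the
other direction, the phase average of $1/N$ is at least $1/N_0$, and
$\avv{|\omega|^2}\le\theta^2\Ka^2$ by Eq.~(\ref{M}). Define
\be
\nu=\frac{n_f}{2}\int_0^1dz\,\frac{1-4s}{1-2s}=n_f\Big(1-\frac\pi4\Big)\,.
\ee
The two estimates become
\be\label{Rqq}
0\le\dot R\big|_{q\bar q}-\frac{n_f}{3}(1-R)+\nu\le\nu\,\theta^2\Ka^2\,.
\ee

\subsubsection{The branching $g\to gg$}

Put $d=p^2-\bar p^2$, $\kappa=2s(2-s)$ and $v_i=1-|\xi_i|^2$. Then
\be\label{gg}
\begin{aligned}
N&=N_0+2\bar p\,\re\xi_1+2p\,\re\xi_2+2s^2\re(\xi_1\xi_2^*)+\kappa\,l_1l_2\,,\\
X&=2s^2(1-l_1l_2)+2p\,\xi_1+2\bar p\,\xi_2+\xi_1\xi_2
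 +p^2\xi_1\xi_2^*+\bar p^2\xi_1^*\xi_2\,,\\
Z&=l_1Y_1+l_2Y_2\,,\quad Y_1=1+d+2p\,\re\xi_2\,,\quad
 Y_2=1-d+2\bar p\,\re\xi_1\,.
\end{aligned}
\ee
For $l_i=\pm\sqrt{v_i}$ both daughter matrices have rank one, so $G=Z^2$.
Averaging this identity over the signs shows that, at $l_i=0$,
\be\label{det}
G=v_1Y_1^2+v_2Y_2^2-\Delta\,v_1v_2\,,\qquad
\Delta=\kappa^2-4s^4=16s^2(1-s)\,.
\ee
One also has $\Delta=(1+d)^2-4p^2=(1-d)^2-4\bar p^2$. Hence $Y_i>0$ and
\be\label{Y}
Y_1^2-\Delta v_2=\big[2p+(1+d)\,\re\xi_2\big]^2\ge0\,,\qquad
Y_2^2-\Delta v_1\ge0\,.
\ee

For a lower bound on $\dot R$ we use $|X|^2/N\ge2\re(XW^*)-N|W|^2$, with
$W=2(s^2+p\,\xi_1+\bar p\,\xi_2)/N_0$. The phases of $\xi_1$ and $\xi_2$ are
independent and uniform, so
\be\label{low}
\avv{|X|^2/N}\ge\frac{4\,[s^4+(p^2+\bar p^2)R]}{N_0}
-\frac{8s^4(2R+R^2)}{N_0^2}\,.
\ee

For an upper bound write $G=v_1T_1+v_2T_2$, where $T_1=Y_1^2-\Delta v_2/2$
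and $T_2$ is obtained by exchanging the daughters. With $\xi_2=x+iy$,
$A_1=4p^2+\Delta/2$ and $A_2=4\bar p^2+\Delta/2$,
\be
T_1=A_1U^2+\frac{\Delta^2}{4A_1}\,x^2+\frac\Delta2\,y^2\,,\qquad
U=1+\frac{2p(1+d)}{A_1}\,x\,.
\ee
Apply $\avv{PH^2/N}\ge\avv{PH}^2/\avv{PN}$ to $(P,H)=(v_1,U)$, $(v_1x^2,1)$
and $(v_1y^2,1)$. In each case $\avv{PN}=N_0\avv{P}$. Adding the terms from
$T_2$ we get
\be\label{up}
\begin{aligned}
\avv{G/N}&\ge\frac{1-R}{N_0}\Big[A_1+A_2+R\Big(\frac\Delta2
+\frac{\Delta^2}{8A_1}+\frac{\Delta^2}{8A_2}\Big)\Big]\\
&\ge\frac{1-R}{N_0}\Big[N_0^2-4s^4+\frac34\Delta R\Big]\,.
\end{aligned}
\ee
Here $A_1+A_2=N_0^2-4s^4$, and $1/A_1+1/A_2\ge2/\Delta$ because
$\Delta\ge8s^2$.

We insert Eqs.~(\ref{low}) and (\ref{up}) in Eq.~(\ref{Rdot}). In the last
term of Eq.~(\ref{low}) we use $2R+R^2\le3R$ and $(1-s)^{-2}\le16/9$. The
result is
\be\label{Rgg}
C_A\big[J_0-(J_1+\tfrac{16}{3}J_0)R\big]\le\dot R\big|_{gg}
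\le C_A(1-R)(J_0-J_2R)\,.
\ee
With $I=\int_0^1dz/(1-s)=2\pi/3\sqrt3$, the integrals are
\be
\begin{aligned}
J_0&=\int_0^1\frac{s^3\,dz}{(1-s)^2}=\frac{17}{6}-\frac73I\simeq0.011868\,,\\
J_1&=\int_0^1\frac{s(2-s)^2\,dz}{(1-s)^2}=\frac53I-\frac76\simeq0.848666\,,\\
J_2&=\int_0^1\frac{3s\,dz}{1-s}=3I-3\simeq0.627599\,.
\end{aligned}
\ee

\subsubsection{Bounds on the exponent}

Adding Eqs.~(\ref{Rqq}) and (\ref{Rgg}) gives
\begin{gather}
\Phi(0)-kR\le\dot R\le\Phi(R)+\nu\,\theta^2\Ka^2\,,\label{both}\\
\Phi(R)=(1-R)\Big[\frac{n_f}3+C_A(J_0-J_2R)\Big]-\nu\,,\qquad
k=\frac{n_f}3+C_A\Big(J_1+\frac{16}3J_0\Big)\,.\notag
\end{gather}
The left inequality implies $R(t)\ge R_-(1-e^{-kt})$, where
$R_-=\Phi(0)/k>0$. By Eqs.~(\ref{K}) and (\ref{gR}), this proves the first
inequality in Eq.~(\ref{res2}).

The function $\Phi$ is convex, with $\Phi(0)>0$ and $\Phi(1)=-\nu$, so it has
one zero $R_+$ in $(0,1)$. Let $\epsilon=\max(R-R_+,0)/(1-R_+)$. Then
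$\Phi(R)\le-\nu\epsilon$ for $R\ge R_+$, and the right inequality gives
$(1-R_+)\dot\epsilon\le\nu(\theta^2\Ka^2-\epsilon)$ for almost all $t$. For
the complete record it follows that
\be\label{boot}
\int_0^t\epsilon\le\frac1\nu+\theta^2\!\int_0^t\Ka^2\,,\qquad
\Ka\le\exp\Big[-C_F\gamma_0(1-R_+)\int_0^t(1-\epsilon)\Big]\,.
\ee
Using $\Ka\le1$ in the first relation gives
$\int_0^t(1-\epsilon)\ge(1-\theta^2)t-1/\nu$. The second then shows that
$\Ka$ decays exponentially. Returning to the first, we conclude that
\be\label{finite}
\int_0^\infty dt\,(\epsilon+\Ka^2)<\infty\,,
\ee
with a bound depending only on $\theta$ and $n_f$.

For the tree record of a gluon, increasing $t$ only appends later branchings.
Thus $\xi_t$ is a bounded martingale and has a limit $\xi_\infty$. We define
\be
\gamma_*=\av{\gamma(|\xi_\infty|^2)}\,.
\ee
The tree record has no larger $R$ than the complete one, so
$R_-\le\av{|\xi_\infty|^2}\le R_+$. Eq.~(\ref{gR}) now yields the intervals
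in Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{ccccc}
\hline
$n_f$ & $R_-$ & $R_+$ & $\gamma_*$ & $\gamma'$\\
\hline
3 & $>0.104$ & $<0.149$ & $(0.650,\,0.702)$ & $>0.18$\\
4 & $>0.125$ & $<0.175$ & $(0.630,\,0.689)$ & $>0.19$\\
5 & $>0.142$ & $<0.196$ & $(0.614,\,0.678)$ & $>0.20$\\
\hline
\end{tabular}
\caption{Bounds from Eqs.~(\ref{gR}), (\ref{both}) and (\ref{gp}), rounded
outwards.}
\label{tab}
\end{table}

\subsubsection{Independence of hadronization}

We now show that the outcomes of all non-primary partons together improve the
figure of merit by a bounded factor. We compare the two records through
\be
B(t)=\Big\langle\sqrt{1-|\xi|^2}\Big\rangle_{\rm tree}
-\Big\langle\sqrt{1-|\xi|^2}\Big\rangle_{\rm all}\in[0,1]\,.
\ee
Square-root (Bhattacharyya) potentials were used to prove the irrelevance of
boundary data on classical trees in Ref.~\cite{Abbe}. Related recursions for
quantum trees appear in Ref.~\cite{Feng}.

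We need one convexity fact. Let $f(\xi)=\sqrt{1-|\xi|^2}$ and let $Y(\xi)$ be
affine. Suppose $H(f,Y)$ is jointly convex and $\partial_fH\le\lambda$ at all
points $(f(\xi),Y(\xi))$. The Hessian of $H-\lambda f$ in $\xi$ is a
non-negative matrix plus $(\partial_fH-\lambda)\,{\rm Hess}f$. Since $f$ is
concave, $H-\lambda f$ is convex. The tree value of $\xi$ is the conditional
mean of the complete one, so Jensen's inequality gives
\be\label{cvx}
\av{H}_{\rm tree}-\av{H}_{\rm all}\le\lambda B\,.
\ee
For instance, $H=(1-\zeta^2+\zeta^2f^2)^{1/2}$ with $\zeta\le1$ shows that
the damping $\xi\to\zeta\xi$ by unrecorded soft gluons cannot increase $B$.

First apply Eq.~(\ref{cvx}) to $H=(1-z^2)^2f^2/Y$, with
$Y=1+z^2+2z\,\re\xi$. Eq.~(\ref{loss}) implies $(1-z^2)f\le Y$, so we may
take $\lambda=2(1-z^2)$. Moreover $H=Y-|2z+\xi+z^2\xi^*|^2/Y$ is concave in
$\xi$. Integration with $dz/(1-z)$ gives
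\be\label{gB}
0\le\av{\gamma}_{\rm tree}-\av{\gamma}_{\rm all}\le3B\,.
\ee

By Eq.~(\ref{master}), the evolution of $B$ involves $\avv{\sqrt G}$. For
$g\to gg$ fix $\xi_2$ and write
\be
\sqrt G=\big[(Y_1^2-\Delta v_2)\,f(\xi_1)^2+v_2Y_2^2\big]^{1/2}\,.
\ee
By Eq.~(\ref{Y}) this is convex in $(f,Y_2)$ and is at least $Y_1f$. Thus
Eq.~(\ref{cvx}) holds with $\lambda=Y_1-\Delta v_2/Y_1$.

Let $R$ refer to the complete record. The phase average of $1/Y_1$ is at
least $1/(1+d)$. For either record of the second daughter, the mean of
$\lambda$ is therefore at most $1+d-\Delta(1-R)/(1+d)$. We change the records
of the two daughters one at a time and use $1-d^2=4s(2-5s+4s^2)$. This gives
\be
\dot B\big|_{gg}\le C_AB\int_0^1dz\Big[2-s-\frac{4(1-s)(1-R)}{2-5s+4s^2}\Big]
\le\frac52\,C_A\Big(R-\frac4{15}\Big)B\,.
\ee
The last step uses $4(1-s)-(2+3s)(2-5s+4s^2)=s^2(7-12s)\ge0$ and
$\int_0^1s\,dz=1/6$.

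For $g\to q\bar q$ we have $\sqrt G=|2z-1|\sqrt{1-|\omega|^2}$, and
$\omega=0$ in the tree record. Hence
$\dot B|_{q\bar q}\le n_f\Ka^2/4-n_fB/3$. Since $R_+<4/15$, the sum of the
two contributions obeys
\be
\dot B\le-\frac{n_f}3B+\frac52\,C_A\,\epsilon+\frac{n_f}4\Ka^2\,.
\ee
Eq.~(\ref{finite}) now gives $\int_0^\infty B\,dt<\infty$. By Eqs.~(\ref{K})
and (\ref{gB}),
\be\label{comp}
K(t)\le\Ka(t)\le C\,K(t)\,,\qquad C=\exp\Big[3C_F\int_0^\infty B\,dt\Big]\,.
\ee

This holds for any outcomes with $l(\eta)=0$ and $\theta<1$. As a special
case, let the outcome of a terminal gluon be its own tree, continued for an
infinite time, and let secondary quarks have no analyser. Then $\xi$ has the
law of $\xi_\infty$ at all times, and $\Ka=e^{-\gamma_*C_Ft}$. So
Eq.~(\ref{comp}) completes the proof of $ii$). For general outcomes,
Eqs.~(\ref{CR}) and (\ref{comp}) give $F\le F_0\Ka\le CF_0K$, which proves
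$iii$).

\subsection{Helicity analysers}

Jet handedness~\cite{Efremov} or weak decays can give $l\ne0$, and then
Eq.~(\ref{K}) need not hold. However, $X$ in Eq.~(\ref{qg}) does not contain
$l$. Eq.~(\ref{master}) therefore gives $\av{|a|}_t=\av{|a|}_0\,L(t)$, where
\be\label{L}
-\frac{\dot L}{L}=C_F\int_0^1\frac{dz}{1-z}\,
\av{(1+z^2+2z\,\re\xi)(1-|m|)}\ge\frac{C_F\gamma_0}{2}\,(1-R)\,.
\ee
Here $m$ is the expression in Eq.~(\ref{M}), and we used
$1-|m|\ge(1-|m|^2)/2$. By Eq.~(\ref{CR}) every observable has $F\le L/2$.
Secondary quarks have $\av{|a|^2}\le\sqrt\theta\,L$.

To bound $R$, decompose each daughter matrix into the two rank-one matrices
with the same trace and off-diagonal entry. These have
$l=\pm\sqrt{1-|a|^2}$, or $l=\pm\sqrt{1-|\xi|^2}$ for a gluon. Since
$G/N=N-|X|^2/N$ is concave in each daughter, this can only lower
$\avv{G/N}$. In the new ensemble
\be
\avv{G/N}\ge\avv{Z^2/N}\ge\avv{Zl_1}^2/\avv{Nl_1^2}\,,\qquad
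\avv{Nl_1^2}=N_0\av{l_1^2}\,.
\ee

For $g\to q\bar q$, Eq.~(\ref{qq}) then gives
$\avv{G/N}\ge(1-4s)(1-\sqrt\theta L)/N_0$. For $g\to gg$ we take daughter 1
to be the harder one. Eq.~(\ref{gg}) and $1+d=N_0-2\bar p^2$ give
\be
\avv{G/N}\ge(1+d)^2(1-R)/N_0\ge(N_0-4\bar p^2)(1-R)\,.
\ee
Eq.~(\ref{Rdot}), which also holds for $l\ne0$, becomes
\be
\frac{d}{dt}(1-R)\ge\nu(1-\sqrt\theta L)-k'(1-R)\,,\qquad
k'=\frac{n_f}3+4C_A\int_{1/2}^1dz\,\frac{\bar z^3}{z}\,.
\ee

Hence $k'\int_0^t(1-R)\ge\nu t-\nu\sqrt\theta\int_0^tL-1$. Using $L\le1$
here, Eq.~(\ref{L}) shows that $L$ decays exponentially. So
$\int_0^\infty L$ is finite, and a second application gives
$L\le Ce^{-\gamma'C_Ft}$ with
\be\label{gp}
\gamma'=\frac{\gamma_0\,\nu}{2k'}
=\frac{\gamma_0}{2}\,\frac{n_f(1-\pi/4)}{n_f/3+4C_A(\ln2-2/3)}\,.
\ee
This proves $iv$).

\vspace*{0.5cm}

Two conclusions follow for the extraction of $h_1$. 1) Part of the
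depolarization seen in inclusive asymmetries is recoverable, and the gain
over all of them grows without bound with $Q$. 2) A loss as a power of
$\alpha_s(Q)$ remains for any analysis of the jet, including a trained
classifier.

At accessible scales the effect of the exponent is moderate. For $n_f=5$ and
$\alpha_s(Q)/\alpha_s(Q_0)=1/3$, Eq.~(\ref{res2}) gives $0.74<K<0.80$, while
Eq.~(\ref{pow}) gives $F<0.61\,F_0$ for the energy-energy weight. The
gluon-polarization correlations that enter $M$ have recently been observed
inside jets~\cite{CMS}.

All our statements refer to the LL cascade with independent hadronization and
ideal resolution, and we have made no new fit to data. Subleading logarithms,
power corrections and detector effects remain to be studied. Also open are a
closed form for $\gamma_*$ and the optimal exponent with helicity analysers,
which we have only placed between $\gamma'$ and $\gamma_*$.

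\end{document}
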